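\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand\Prob{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{The Optimal Prophet Inequality over Time\\ for All Input Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prophet inequality over time of Abels, Pitschmann, and Schmand. A gambler sees $n$ i.i.d.\ values, decides for how many steps to hold each one, and misses all values that arrive in the meantime. Let $\gamma_n$ be the best competitive ratio for $n$ steps. Abels et al.\ proved a lower bound of $0.598$ for $n\to\infty$. Perez-Salazar and Verdugo obtained the asymptotic value $\gamma^*\approx0.609$ from a differential equation, but the best bound valid for all $n$ remained $0.567$.

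We close this gap. Our main result is that $\gamma_n$ is strictly decreasing in $n$, so that $\gamma^*$ is the optimal prophet inequality over all input lengths. It is guaranteed for every $n$ by a quantile rule derived from one fixed distribution. We also determine the speed of convergence: $\gamma_n=\gamma^*+\kappa/\sqrt n+O(n^{-2/3})$ with $\kappa\approx0.487$.
\end{abstract}

\section{Introduction}
A prophet inequality compares a gambler, who has to decide on random values as they arrive, with a prophet who knows them in advance. In the classical problem a single value is kept. The optimal ratio is $\frac12$ for independent values~\cite{KS} and about $0.745$ for i.i.d.\ values~\cite{HK,Kertz,CFHOV}.

Abels, Pitschmann, and Schmand~\cite{APS} proposed a variant in which a good is lent instead of sold. Whenever the good is available, the gambler sees the value of the current customer and fixes the length of a lease. She earns that value in every step of the lease and cannot serve anybody else until it ends. The prophet earns the running maximum in every step.

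For $n$ i.i.d.\ values, let $\gamma_n$ be the worst-case ratio of an optimal gambler. The prophet inequality of the model is $\inf_n\gamma_n$. The strongest earlier bounds concern the limit $n\to\infty$ only, and it is not obvious that long inputs are the hardest ones. Padding an instance with a zero destroys the i.i.d.\ property, and it also changes how long a value can be held. We show that every additional step makes the problem strictly harder, and we quantify by how much.

\subsection{Related Work}
Abels et al.~\cite{APS} showed that an optimal gambler selects each value either for one step or until the end. They proved $\gamma_n>0.396$ for all $n$, an asymptotic lower bound of $0.598$ (their main theorem), and an asymptotic upper bound of $1/\varphi\approx0.618$. Cristi and Oren~\cite{CO} obtained the ratio $\frac12$ in a framework that also covers non-identical distributions. A cost minimization version is due to Disser et al.~\cite{Disser}.

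The closest work is by Perez-Salazar and Verdugo~\cite{PSV}. They proved $\gamma_n\ge(1+\e^{-2})/2\approx0.567$ for all $n$ with a single threshold, and obtained $0.602$ for $n\to\infty$ with three thresholds. They also characterized each individual $\gamma_n$ by a convex program. A limit analysis of its optimality conditions led them to a differential equation and to the asymptotic value $0.6094$. (This figure from the current version of~\cite{PSV} supersedes the value $0.618$ that is attributed to them in~\cite{APS}.) To our knowledge, $0.567$ was the best lower bound on $\inf_n\gamma_n$, and neither the monotonicity of $\gamma_n$ nor its rate of convergence was known.

For the classical i.i.d.\ problem, Hill and Kertz~\cite{HK} described the ratio for each $n$ by a recursion, and Kertz~\cite{Kertz} found its limit. Correa et al.~\cite{CFHOV} proved that the limit is a valid bound for all $n$. There the ratios converge at rate $1/n$; see Li~\cite{Li} for the leading constant.

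\subsection{Our Contribution}
We prove that
\[
1=\gamma_1>\gamma_2>\gamma_3>\cdots>\gamma^*
\qquad\text{and}\qquad
\gamma_n=\gamma^*+\frac{\kappa}{\sqrt n}+O(n^{-2/3}).
\]
Here $\gamma^*$ is the constant of Perez-Salazar and Verdugo, and $\kappa>0$ is defined in Section~\ref{sec:limit}. Thus $\inf_n\gamma_n=\gamma^*\approx0.6094$. This replaces the asymptotic bound $0.598$ of~\cite{APS} and the uniform bound $0.567$ of~\cite{PSV} by the optimal constant, with no restriction on $n$.

The main step is in Section~\ref{sec:mono}. We turn a procedure for $n+1$ steps into one for $n$ steps by deleting a uniformly random step, and we show that the guarantee strictly improves (Theorem~\ref{thm:mono}). Section~\ref{sec:limit} contains a self-contained proof of convergence together with the sharp rate (Theorem~\ref{thm:limit}). In Section~\ref{sec:binomial} we iterate the deletion and obtain one rule that guarantees $\gamma^*$ for every $n$ (Theorem~\ref{thm:binomial}).

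As a preparation, Section~\ref{sec:exact} describes $\gamma_n$ by a recursion. This is another form of the finite-$n$ characterization in~\cite{PSV}, and we claim no novelty for it. We include a short proof, modeled on the extremal distributions of~\cite{HK} and the quantile partitions of~\cite{CFHOV}.

The constants $\gamma^*$ and $\kappa$ are defined exactly. Their decimal values come from numerical integration without a certified error bound, and no proof uses them.

\section{The Model}\label{sec:model}
Let $X_1,\dots,X_n$ be i.i.d.\ non-negative random variables with known distribution function $F$ and $0<\E[X]<\infty$. In a step that is not covered by an earlier selection, the gambler sees the current value and selects it for a number of steps of her choice, at most until the end. She receives the value once for each of these steps. Let $G_n$ be the largest expected reward of an online procedure, and let $\textsc{Opt}_n=\sum_{i=1}^n\max\{X_1,\dots,X_i\}$. We study
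\[
\gamma_n=\inf_F\frac{G_n}{\E[\textsc{Opt}_n]}\;.
\]

We index steps backwards: in \emph{step $k$}, exactly $k$ steps remain, including the current one. To \emph{commit} means to select the current value for all of them. Let $\tau_0=0$ and $\tau_k=G_k/k$. By \cite[Theorem~1]{APS}, it is optimal to commit in step $k$ if the value exceeds $\tau_{k-1}$, and otherwise to select it for one step. At equality both decisions are optimal. Hence $G_{k+1}=\E[X]+k\,\E[\max\{X,\tau_k\}]$, that is,
\begin{equation}\label{eq:dp}
\tau_{k+1}=\E[X]+\frac{k}{k+1}\int_0^{\tau_k}F(y)\,dy\;.
\end{equation}

All our algorithms use quantiles. After breaking ties at random, each value $X$ has a \emph{rank} $U$ that is uniform on $[0,1]$ and satisfies $\{X>y\}=\{U<1-F(y)\}$ almost surely for every $y$. A \emph{quantile procedure} with parameters $q_2,\dots,q_n$ commits in step $k\geq 2$ if the rank is at most $q_k$, and otherwise selects the value for one step. It is free in step $k$ with probability $S_k$, where $S_n=1$ and $S_{k-1}=(1-q_k)S_k$. Every sequence $0\le S_1\le\dots\le S_n=1$ arises in this way, so we identify the procedure with $S$. If $K$ is the length of the last selection, then $\Prob[K\le k]=S_k$. For $v\in[0,1]$ define
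\begin{align}
A_S(v)&=v\sum_{k=1}^nS_k+\sum_{k=2}^n(k-1)\min\{vS_k,\;S_k-S_{k-1}\}\;,\label{eq:A}\\
g_n(v)&=\sum_{j=1}^n\bigl(1-(1-v)^j\bigr)=n+1-\frac{1-(1-v)^{n+1}}{v}=(n+1)\int_0^1\bigl(1-(1-vs)^n\bigr)\,ds\;.\label{eq:g}
\end{align}
The following level-by-level comparison is as in~\cite[Lemma~1]{PSV}, except that we keep the reward from single-step selections.

\begin{lemma}\label{lem:levels}
The expected reward of $S$ is $\int_0^\infty A_S(1-F(y))\,dy$, and $\E[\textsc{Opt}_n]=\int_0^\infty g_n(1-F(y))\,dy$.
\end{lemma}
\begin{proof}
Fix $y$, let $v=1-F(y)$, and count the steps in which a value above $y$ is held. For the prophet the expected count is $g_n(v)$. If the gambler is free in step $k$, the current value contributes $v+(k-1)\min\{v,q_k\}$ in expectation. These contributions sum to $A_S(v)$. It remains to integrate over $y$.
\end{proof}

We call $S$ \emph{$\gamma$-feasible} if $A_S\ge\gamma g_n$ on $[0,1]$. Such a procedure is $\gamma$-competitive for every $F$.

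For $n\ge2$ the function $g_n$ is strictly concave, with $g_n'(1)=1$ and $g_n'(0)=c_n:=n(n+1)/2$. Differentiating \eqref{eq:g} gives
\begin{equation}\label{eq:gder}
v^2g_n'(v)=1-(1-v)^n(1+nv)\;,\qquad v\bigl(g_n(v)-vg_n'(v)\bigr)=E_n(v)\;,
\end{equation}
where
\begin{equation}\label{eq:E}
E_n(v)=(n+1)v-2+(1-v)^n\bigl(2+(n-1)v\bigr)=\E\bigl[(\Bin(n+1,v)-2)^+\bigr]\;.
\end{equation}
The last expression shows that $0<E_n(v)\le\binom{n+1}{3}v^3$ for $n\ge2$ and $v\in(0,1]$.

\section{Structure of a Worst-Case Optimal Procedure}\label{sec:exact}
Clearly $\gamma_1=1$. For $n\ge2$, the function $A_S$ is concave and piecewise linear, so it is natural to make its pieces tangent to $\gamma g_n$. Algorithm~\ref{alg:tangent} does this.

\begin{algorithm}[ht]
\caption{\textsc{Tangent} with parameter $\gamma$}\label{alg:tangent}
$S_n\leftarrow1$, \ $v_n\leftarrow0$\;
\For{$k=n,\dots,2$}{
choose $v_{k-1}$ with $\gamma\bigl(g_n'(v_k)-g_n'(v_{k-1})\bigr)=(k-1)S_k$\;
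let $q_k$ be the mean of the normalized measure $-g_n''(v)\,dv$ on $[v_k,v_{k-1}]$\;
$S_{k-1}\leftarrow(1-q_k)S_k$\;}
run the quantile procedure $S$\;
\end{algorithm}

\begin{theorem}\label{thm:exact}
Let $n\ge2$. There is exactly one $\gamma\in(0,1)$ for which \textsc{Tangent} yields $0=v_n<\dots<v_1<1$ with
\begin{equation}\label{eq:terminal}
\gamma g_n'(v_1)=\sum_{k=1}^nS_k\;.
\end{equation}
This value is $\gamma_n$, and the resulting procedure is $\gamma_n$-feasible.
\end{theorem}

\begin{proof}
\emph{Existence.} For $\gamma\in(0,1]$ and $y\ge0$, let $Q(y)$ be the solution $v$ of $\gamma(c_n-g_n'(v))=y$ if $y<\gamma(c_n-1)$, and let $Q(y)=1$ otherwise. Starting from $y_n=0$ and $S_n=1$, put
\[
y_{k-1}=y_k+(k-1)S_k\;,\qquad S_{k-1}=S_k-\frac1{k-1}\int_{y_k}^{y_{k-1}}Q(y)\,dy\;.
\]
The $S_k$ lie in $[0,1]$ and are continuous in $\gamma$. The quantity $\sum_kkS_k-\gamma c_n$ is positive for small $\gamma$ and negative for $\gamma=1$, so it vanishes for some $\gamma\in(0,1)$. For this value,
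\[
y_1=\gamma c_n-\sum_kS_k\le\gamma c_n-1<\gamma(c_n-1)\;.
\]
Hence $Q<1$ on $[0,y_1]$ and all $S_k$ are positive. The numbers $v_k=Q(y_k)$ solve the recursion and satisfy \eqref{eq:terminal}. We show next that every solution has $\gamma=\gamma_n$, which also gives uniqueness.

\emph{Lower bound.} By Jensen's inequality,
\[
(k-1)S_k\min\{v,q_k\}\ge\gamma\int_{v_k}^{v_{k-1}}\min\{v,x\}\,(-g_n''(x))\,dx\;,
\]
with equality unless $v_k<v<v_{k-1}$. Summing over $k$ and using \eqref{eq:terminal}, we get
\[
A_S(v)\ge\gamma\Bigl(vg_n'(v_1)+\int_0^{v_1}\min\{v,x\}\,(-g_n''(x))\,dx\Bigr)\;.
\]
The bracket equals $g_n(v)$ for $v\le v_1$, and it is the tangent of $g_n$ at $v_1$ for $v\ge v_1$. So $S$ is $\gamma$-feasible and $A_S(v_k)=\gamma g_n(v_k)$ for all $k$. Moreover, $A_S(v)=v\sum_kkS_k=\gamma c_nv$ for $v\le q_n$.

\emph{Upper bound.} Put $\tau_0=0$, $\tau_1=1$ and, for $1\le k<n$,
\[
\phi_k=\sum_{i=1}^k(1-v_i)(\tau_i-\tau_{i-1})\;,\qquad\tau_{k+1}=1+\frac{k}{k+1}\phi_k\;.
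\]
By induction both sequences are strictly increasing. Hence $h:=1-\tau_{n-1}+\phi_{n-1}>\tau_n-\tau_{n-1}>0$. For $0<\delta<q_n$, define $F$ by
\[
1-F(y)=\begin{cases}v_k&\text{if }\tau_{k-1}\le y<\tau_k,\ 1\le k<n,\\ \delta&\text{if }\tau_{n-1}\le y<\tau_{n-1}+h/\delta,\\ 0&\text{if }y\ge\tau_{n-1}+h/\delta.\end{cases}
\]
Then $\E[X]=1$ and $\int_0^{\tau_k}F=\phi_k$ for $k<n$. By \eqref{eq:dp}, the $\tau_k$ are the optimal thresholds for $F$. Since $\Prob[X>\tau_{k-1}]\le q_k\le v_{k-1}=\Prob[X\ge\tau_{k-1}]$ for $2\le k\le n$, the procedure $S$ is optimal for $F$. With $W=\sum_{k<n}(\tau_k-\tau_{k-1})g_n(v_k)$, Lemma~\ref{lem:levels} gives
\[
\frac{G_n}{\E[\textsc{Opt}_n]}=\frac{\gamma\,(W+hc_n)}{W+hg_n(\delta)/\delta}\;,
\]
which tends to $\gamma$ as $\delta\to0$.
\end{proof}

For example, $\gamma_2=\frac12+\frac1{\sqrt6}\approx0.908$ and $\gamma_3\approx0.863$.

\section{Monotonicity of the Prophet Inequality over Time}\label{sec:mono}
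Throughout this section, $n\ge2$ and $N=n+1$. Let $S$ be a quantile procedure for $N$ steps. We define a quantile procedure $T$ for $n$ steps by
\begin{equation}\label{eq:delete}
T_k=\frac{(k+1)S_{k+1}+(n-k)S_k}{N}\;,\qquad k=1,\dots,n\;.
\end{equation}
This formula has a simple meaning. Mark the $K$ steps covered by the last selection of $S$, and delete one of the $N$ steps uniformly at random. Then $T_k$ is the probability that at most $k$ marked steps remain. In particular, $0\le T_1\le\dots\le T_n=1$.

\begin{theorem}\label{thm:mono}
If $\gamma>0$ and $S$ is $\gamma$-feasible for $n+1$ steps, then $A_T(v)>\gamma g_n(v)$ for all $v\in(0,1]$. Moreover, the sequence $(\gamma_n)_{n\ge1}$ is strictly decreasing.
\end{theorem}

Fix $v\in(0,1]$. We compare $T$ at level $v$ with $S$ at a slightly smaller level $u$, and we write
\[
u=\frac{Nv}{N+1}\;,\qquad\eta=v-u=\frac uN=\frac v{N+1}\;,\qquad\lambda=Nv\;,\qquad a=\sum_{j=1}^NjS_j\;.
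\]
Lemma~\ref{lem:gambler} bounds the reward of $T$ from below and has a free parameter $\theta$. Lemma~\ref{lem:base} shows that $\theta=0$ suffices for $\lambda>2$ and that only a small deficit remains for $\lambda\le2$. Lemma~\ref{lem:gain} covers this deficit with a positive $\theta$.

\begin{lemma}\label{lem:gambler}
Let $\theta\in[0,1]$ and $\omega_j=\bigl(\theta-\frac{j-1}N\bigr)^+$. Then
\[
A_T(v)\ge\frac nNA_S(u)+\frac{1-\theta v}{nN}\bigl(au-A_S(u)\bigr)+\theta v\bigl(A_S(v)-A_S(u)\bigr)-v\eta\sum_{j=1}^NjS_j\omega_j\;.
\]
\end{lemma}

\begin{proof}
Let $q_j$ be the quantiles of $S$, with $q_1=1$, and let $R_j(x)=x+(j-1)\min\{x,q_j\}$. Then $A_S(x)=\sum_jS_jR_j(x)$. Put $u_j=u+\eta q_j$. From \eqref{eq:delete} and $S_j-S_{j-1}=S_jq_j$ we obtain
\begin{align*}
vT_k&=\tfrac{k+1}N\,S_{k+1}u_{k+1}+\tfrac{N-k}N\,S_ku&&(1\le k\le n),\\
T_k-T_{k-1}&=\tfrac{k+1}N\,S_{k+1}q_{k+1}+\tfrac{N-k}N\,S_kq_k&&(2\le k\le n).
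\end{align*}
We insert this into \eqref{eq:A} and use that a minimum of sums is at least the sum of the minima. This gives $A_T(v)\ge\sum_{j=1}^NS_jP_j$, where $P_1=\frac nNu$ and
\[
P_j=\frac jN\bigl(u_j+(j-2)\min\{u_j,q_j\}\bigr)+\frac{N-j}NR_j(u)\qquad(j\ge2).
\]
It therefore suffices to prove for every $j$ that
\begin{equation}\label{eq:perstep}
P_j\ge\frac nNR_j(u)+\frac{1-\theta v}{nN}\bigl(ju-R_j(u)\bigr)+\theta v\bigl(R_j(v)-R_j(u)\bigr)-v\eta j\omega_j\;.
\end{equation}
For $j=1$ this is an equality. Let $j\ge2$ and write $q=q_j$, $\mu=\min\{u,q\}$, and $\Delta=\min\{v,q\}-\mu$.

We first note that $\min\{u_j,q\}-\mu\ge v\Delta$. For $q\le u$ both sides vanish. For $q>u$ the left side is $\min\{\eta q,\,q-u\}$. Here $q-u\ge\Delta\ge v\Delta$. Also $\eta q\ge v\Delta$, because $(v-u)q\ge v(q-u)$ for $q\le v$ and $\Delta=\eta$ for $q\ge v$. Consequently,
\[
P_j\ge\frac nNR_j(u)+\frac{u-\mu}N+\frac jN\bigl(\eta q+(j-2)v\Delta\bigr)\;.
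\]
We have $ju-R_j(u)=(j-1)(u-\mu)\le n(u-\mu)$ and $R_j(v)-R_j(u)=\eta+(j-1)\Delta$. Hence \eqref{eq:perstep} follows from
\[
\theta v\,\frac{u-\mu}N+\frac jN\bigl(\eta q+(j-2)v\Delta\bigr)\ge\theta v\bigl(\eta+(j-1)\Delta\bigr)-v\eta j\omega_j\;.
\]
As a function of $q$, the difference of the two sides is linear on $[0,u]$ and on $[u,v]$, and increasing on $[v,1]$. So it is enough to check $q=0$, $q=u$, and $q=v$. After division by $v\eta$, the three conditions are
\[
\theta\ge\theta-j\omega_j\;,\qquad\frac j{N+1}\ge\theta-j\omega_j\;,\qquad\frac{j(j-1)}N\ge j(\theta-\omega_j)\;.
\]
All of them hold, since $\omega_j\ge0$ and $\theta-\omega_j\le\frac{j-1}N\le\frac j{N+1}$.
\end{proof}

We now turn to the prophet. Define
\[
D=c_Nu-g_N(u)\qquad\text{and}\qquad b=\frac nNg_N(u)+\frac D{nN}=\frac{n-1}ng_N(u)+\frac\lambda{2n}\;.
\]

\begin{lemma}\label{lem:base}
It holds that $b-g_n(v)\ge\frac{\lambda-2}{2n\lambda}E_n(v)$. In particular, $b>g_n(v)$ for $\lambda>2$, and
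\[
b-g_n(v)\ge-\frac{(2-\lambda)(N-2)v^2}{12}\qquad\text{for }\lambda\le2\;.
\]
\end{lemma}

\begin{proof}
The first three terms of the binomial expansion of $((1-v)+\eta)^{N+1}$ give
\[
(1-u)^{N+1}\ge(1-v)^N+\frac N{2(N+1)}v^2(1-v)^n\;.
\]
By \eqref{eq:g}, this implies $g_N(u)\ge\frac{N+1}Ng_n(v)+\frac12v(1-v)^n$. Since $(n-1)(N+1)=nN-2$, we get
\begin{align*}
n\bigl(b-g_n(v)\bigr)&\ge-\frac2Ng_n(v)+\frac{n-1}2v(1-v)^n+\frac\lambda2\\
&=\frac{(\lambda-2)^2}{2\lambda}+(1-v)^n\,\frac{(n-1)v\lambda-4(1-v)}{2\lambda}=\frac{\lambda-2}{2\lambda}E_n(v)\;.
\end{align*}
The last step uses $(n-1)v\lambda-4(1-v)=(\lambda-2)(2+(n-1)v)$. The remaining claims follow from $0<E_n(v)\le\binom N3v^3$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\lambda\le2$, $\theta=\frac{N-2}{2N}$, and $\Omega=\sum_{j=1}^Nj\omega_j$. Then $\Omega\le(N^2-1)/48$ and
\[
\theta v\Bigl(g_N(v)-g_N(u)-\frac D{nN}\Bigr)-v\eta\,\Omega>\frac{(2-\lambda)(N-2)v^2}{12}\;.
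\]
\end{lemma}

\begin{proof}
We have $N\Omega=\sum_jj(N/2-j)^+$. This sum equals $N(N^2-4)/48$ for even $N$ and $N(N^2-1)/48$ for odd $N$, which proves the first claim.

By \eqref{eq:g}, $g_N'(x)=c_N\int_0^12s(1-xs)^n\,ds$. Jensen's inequality therefore gives
\[
g_N(v)-g_N(u)\ge\eta c_N(1-\xi)^n\;,\qquad\text{where }\xi=\frac{u+v}3=\frac{\lambda(2N+1)}{3N(N+1)}\;.
\]
Moreover, $D\le\sum_{j\le N}\binom j2u^2=c_Nnu^2/3$, so $D/(nN)\le\eta c_Nu/3$. Thus the left side of the claim is at least
\[
\frac{(N-2)v^2}{12}\Bigl(3(1-\xi)^n-u-\frac{N-1}{4(N-2)}\Bigr)\;.
\]
As $u=\lambda/(N+1)$, it remains to show for $0<\lambda\le2$ that
\[
f(\lambda):=3(1-\xi)^n+\frac{N\lambda}{N+1}-2-\frac{N-1}{4(N-2)}>0\;.
\]
For $N=3$ we have $f(\lambda)=\frac12-\frac5{12}\lambda+\frac{49}{432}\lambda^2$. For $N=4$ we have
\[
f(\lambda)=\tfrac58-\tfrac{11}{20}\lambda+\tfrac{81}{400}\lambda^2-\tfrac{81}{8000}\lambda^3\ge\tfrac58-\tfrac{11}{20}\lambda+\tfrac9{50}\lambda^2\;.
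\]
Both quadratics have negative discriminant. For $N\ge5$, we use $3N(N+1)-2(2N+1)=n(3N+2)$ to obtain
\[
-n\ln(1-\xi)\le\frac{n\xi}{1-\xi}\le\frac{\lambda(2N+1)}{3N+2}\le\frac{2\lambda}3\;.
\]
Hence $f(\lambda)\ge3\e^{-2\lambda/3}+\frac56\lambda-\frac73$. The minimum of this function is $\frac54\bigl(1+\ln\frac{12}5\bigr)-\frac73$, which is positive because $\ln\frac{12}5>\frac{13}{15}$.
\end{proof}

We combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Choose $\theta=0$ if $\lambda>2$ and $\theta=\frac{N-2}{2N}$ otherwise, and let $\Omega=\sum_jj\omega_j$. The sequence $S_j$ is non-decreasing and $\omega_j$ is non-increasing. Chebyshev's sum inequality with weights $j$ gives $\sum_jjS_j\omega_j\le a\Omega/c_N$. So Lemma~\ref{lem:gambler} yields
\[
A_T(v)\ge\Bigl(\frac{n-1}n-\theta v+\frac{\theta v}{nN}\Bigr)A_S(u)+\theta v\,A_S(v)+\frac uN\Bigl(\frac{1-\theta v}n-\frac{v\Omega}{c_N}\Bigr)a\;.
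\]
All three coefficients are non-negative. This is clear for $\theta=0$. Otherwise it follows from $\theta\le\frac{n-1}n$, $\theta v\le\frac12$, $v\le\frac2N$, and $\Omega/c_N\le\frac1{24}$.

Since $ax\ge A_S(x)\ge\gamma g_N(x)$ for all $x$, we have $a\ge\gamma c_N$. We may thus replace $A_S$ by $\gamma g_N$ and $a$ by $\gamma c_N$, and obtain
\[
\frac{A_T(v)}\gamma\ge b+\theta v\Bigl(g_N(v)-g_N(u)-\frac D{nN}\Bigr)-v\eta\,\Omega>g_n(v)
\]
by Lemmas~\ref{lem:base} and~\ref{lem:gain}. This is the first statement.

For the second, let $S$ be the procedure of Theorem~\ref{thm:exact} for $N$ steps and let $\gamma=\gamma_N<1$. Then $S$ and $T$ are strictly increasing, so $A_T(v)=v\sum_kkT_k$ for small $v$. By \eqref{eq:delete},
\[
\sum_{k=1}^nkT_k=1+\frac{n-1}Na\ge1+\gamma(c_n-1)>\gamma c_n\;.
\]
Hence $A_T/g_n$ extends continuously to $[0,1]$ and exceeds $\gamma$ everywhere on this interval. It follows that $\gamma_n\ge\min A_T/g_n>\gamma_{n+1}$ for $n\ge2$. Finally, $\gamma_1=1>\gamma_2$.
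\end{proof}

\section{The Limit of the Prophet Inequality over Time}\label{sec:limit}
In this section we analyze \textsc{Tangent} for large $n$. Let $m(x)=\int_0^1s^2\e^{-xs}\,ds$. Then $m(x)=\Theta((1+x)^{-3})$ and
\[
\int_0^\infty m(y)\,dy=\frac12\;,\qquad\int_0^\infty y\,m(y)\,dy=1\;,\qquad\int_x^\infty y\,m(y)\,dy=\frac{2-(2+x)\e^{-x}}x\;.
\]
For a parameter $\gamma>0$, consider the system
\begin{equation}\label{eq:ode}
\sigma'(x)=-\frac{\gamma\,x\,m(x)}{t(x)}\;,\qquad t'(x)=-\frac{\gamma\,m(x)}{\sigma(x)t(x)}\;,\qquad\sigma(0)=t(0)=1\;,
\end{equation}
on the maximal interval on which $\sigma$ and $t$ are positive. One should think of $t(x)$ as the fraction of steps that remain when the quantile reaches $x/n$, and of $\sigma(x)$ as the probability of being free at that time. Up to the change of variables $y(t)=\e^{-x}$, this is the equation of~\cite{PSV}; their parameter $1+\varepsilon$ is our $1/\gamma$.

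Let $\gamma^*$ be the unique parameter for which the solution $(\sigma_*,t_*)$ exists on $[0,\infty)$ and $\sigma_*(\infty)=0$, and let $t_0=t_*(\infty)$. Let $p=-\partial_\gamma\sigma$ and $r=-\partial_\gamma t$ at $\gamma=\gamma^*$. These functions solve
\begin{equation}\label{eq:var}
p'=\frac{xm}{t_*}\Bigl(1+\frac{\gamma^*r}{t_*}\Bigr)\;,\qquad r'=\frac m{\sigma_*t_*}\Bigl(1+\frac{\gamma^*p}{\sigma_*}+\frac{\gamma^*r}{t_*}\Bigr)\;,\qquad p(0)=r(0)=0\;.
\end{equation}
We put $C=t_0\,p(\infty)$. Lemmas~\ref{lem:critical} and~\ref{lem:sensitivity} below show that $\gamma^*$ is well defined and that $0<C<\infty$.

\begin{theorem}\label{thm:limit}
It holds that
\[
\gamma_n=\gamma^*+\frac\kappa{\sqrt n}+O(n^{-2/3})\;,\qquad\text{where }\kappa=\frac{2\sqrt{\gamma^*(1-\gamma^*)}}C\;.
\]
In particular, $\inf_n\gamma_n=\gamma^*$, and $\gamma_n>\gamma^*$ for every $n$.
\end{theorem}

Numerically, $1/\gamma^*\approx1.64088$, in agreement with~\cite{PSV}. Furthermore $t_0\approx0.405$, $C\approx2.00$, and $\kappa\approx0.487$.

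The right side of each equation in \eqref{eq:ode} is non-decreasing in the other unknown. So the standard comparison principle for quasimonotone systems~\cite[\S10]{Walter} applies, and we use it in the following form. Suppose that a positive, continuous, piecewise smooth pair $(\hat\sigma,\hat t)$ satisfies \eqref{eq:ode} with $\gamma$ replaced by functions $\gamma^{(1)}(x)$ and $\gamma^{(2)}(x)$ in the two equations. If both functions are at least $\gamma$, then $(\hat\sigma,\hat t)\le(\sigma,t)$ componentwise on the common domain. If both are at most $\gamma$, the reverse inequality holds.

\begin{lemma}\label{lem:critical}
The parameter $\gamma^*$ exists, is unique, and lies in $(0,1)$. Moreover, $t_0>0$ and, for $x\ge1$,
\[
t_*(x)=t_0+O(1/x)\;,\qquad\sigma_*(x)t_*(x)=\frac{2\gamma^*}x+O(x^{-2})\;.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of parameters whose solution exists on $[0,\infty)$. It contains $(0,\frac18]$, since for such $\gamma$ neither function can fall below $\frac12$. For $\gamma\in\Gamma$, both functions decrease from $1$, and integrating \eqref{eq:ode} from $x$ to $\infty$ gives
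\begin{equation}\label{eq:apriori}
\sigma(x)t(x)\ge\gamma\int_x^\infty y\,m(y)\,dy\;,\qquad t(x)^2\ge2\gamma\int_x^\infty m(y)\,dy\;.
\end{equation}
Also $1\ge\gamma\int_0^\infty ym/t>\gamma$. Let $\gamma^*=\sup\Gamma$. By \eqref{eq:apriori} and continuous dependence on the parameter, $\gamma^*\in\Gamma$.

The first bound in \eqref{eq:apriori} gives $-t_*'=O(x^{-2})$, so $t_*=t_0+O(1/x)$. If $t_0$ were zero, then $-\sigma_*'$ would be at least a positive multiple of $1/x$ for large $x$, contradicting $\sigma_*>0$. Hence $t_0>0$. If $\sigma_*(\infty)$ were positive too, then slightly larger parameters would belong to $\Gamma$, by continuous dependence and the integrability of $m$ and $xm$. Hence $\sigma_*(\infty)=0$. So $\sigma_*(x)=\gamma^*\int_x^\infty ym/t_*$, which gives the expansion.

For $\gamma<\gamma^*$, comparison gives $t\ge t_*$. Thus $-\sigma'\le-(\gamma/\gamma^*)\sigma_*'$ and $\sigma(\infty)\ge1-\gamma/\gamma^*>0$. This proves uniqueness.
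\end{proof}

Next, we determine how the solution reacts to a change of the parameter.

\begin{lemma}\label{lem:sensitivity}
We have $0<C<\infty$, and there is a constant $c>0$ with the following property. If $M\ge1$ and $|\varepsilon|\le c/M$, then the solution for $\gamma^*+\varepsilon$ exists on $[0,M]$ and satisfies $t\ge t_0/2$ and $|\sigma-\sigma_*|+|t-t_*|=O(|\varepsilon|\sqrt M)$ there. Moreover,
\[
\sigma(M)t(M)=\frac{2\gamma^*}M-C\varepsilon+O\bigl(M^{-2}+|\varepsilon|M^{-1/2}\bigr)\;.
\]
\end{lemma}

\begin{proof}
Write $w=1+x$, $\delta_1=\sigma_*-\sigma$, and $\delta_2=t_*-t$. By Lemma~\ref{lem:critical}, $\sigma_*=\Theta(1/w)$ and $t_*=\Theta(1)$. As long as $|\delta_1|\le\sigma_*/2$ and $|\delta_2|\le t_0/2$, system \eqref{eq:ode} gives
\[
\delta_1'=O\bigl(w^{-2}(|\varepsilon|+|\delta_2|)\bigr)\;,\qquad\delta_2'=O\bigl(w^{-2}(|\varepsilon|+|\delta_2|)+w^{-1}|\delta_1|\bigr)\;.
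\]
So $V=|\varepsilon|+|\delta_1|+w^{-1/2}|\delta_2|$ satisfies $V'\le O(w^{-3/2})V$ almost everywhere. Since $w^{-3/2}$ is integrable, Gr\"onwall's inequality yields $\delta_1=O(|\varepsilon|)$ and $\delta_2=O(|\varepsilon|\sqrt w)$. For small $c$, the two assumptions on $\delta_1$ and $\delta_2$ therefore persist on all of $[0,M]$.

The same argument for \eqref{eq:var} gives $p=O(1)$ and $r=O(\sqrt w)$, and then $p'=O(w^{-3/2})$. Also $p'>0$ for $x>0$. Hence $0<p(\infty)<\infty$ and $p(M)=p(\infty)+O(M^{-1/2})$.

The relative perturbations are $\delta_1/\sigma_*=O(|\varepsilon|w)$ and $\delta_2/t_*=O(|\varepsilon|\sqrt w)$. Linearizing \eqref{eq:ode} thus causes an error $O(\varepsilon^2/w)$ in the first equation and $O(\varepsilon^2)$ in the second. So $\tilde V=|\delta_1-\varepsilon p|+w^{-1/2}|\delta_2-\varepsilon r|$ satisfies
\[
\tilde V'\le O(w^{-3/2})\tilde V+O(\varepsilon^2w^{-1/2})\;,
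\]
and $\tilde V(M)=O(\varepsilon^2\sqrt M)=O(|\varepsilon|M^{-1/2})$. The claim follows from $\sigma t=\sigma_*t_*-t_*\delta_1-\sigma\delta_2$ and Lemma~\ref{lem:critical}.
\end{proof}

We now relate \textsc{Tangent} to the system. Let $n$ be large, let $S_k$ and $v_k$ be as in Theorem~\ref{thm:exact}, and put
\[
M=n^{1/3}\;,\qquad L=nv_1\;,\qquad m_n(x)=-\frac{g_n''(x/n)}{n^3}=\frac{n^2-1}{n^2}\int_0^1s^2\Bigl(1-\frac{xs}n\Bigr)^{n-2}ds\;.
\]
We use that $\frac12\le\gamma_n\le\gamma_2<1$, by \cite[Theorem~1]{PSV} and Theorem~\ref{thm:mono}. For $nv_k\le x\le nv_{k-1}$ and $2\le k\le n$, define
\[
\hat\sigma(x)=S_k-\frac{\gamma_nn}{k-1}\int_{nv_k}^xy\,m_n(y)\,dy\;,\qquad\hat t(x)=\frac kn-\frac{\gamma_nn}{(k-1)S_k}\int_{nv_k}^xm_n(y)\,dy\;.
\]
The recursion of \textsc{Tangent} says precisely that these functions take the values $S_{k-1}$ and $(k-1)/n$ at $nv_{k-1}$. They are therefore continuous, positive, and decreasing on $[0,L]$, with $\hat t(L)=1/n$. On the $k$th piece,
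\begin{equation}\label{eq:piece}
\hat\sigma'=xS_k\hat t'\;,\qquad\frac{k-1}n\le\hat t\le\frac kn\;,\qquad\Bigl(1-\frac xn\Bigr)S_k\le\hat\sigma\le S_k\;.
\end{equation}

\begin{lemma}\label{lem:embed}
There is a constant $B$ such that the following statements hold for all large $n$.
\begin{enumerate}
\item[(i)] We have $L>M$. On $[0,M]$, the pair $(\hat\sigma,\hat t)$ satisfies \eqref{eq:ode} with parameter functions $\gamma^{(1)},\gamma^{(2)}\ge\gamma_n-Bn^{-2/3}$. Wherever $\hat t\ge t_0/4$, both are at most $\gamma_n+Bn^{-2/3}$.
\item[(ii)] Let $\Psi_n(\gamma)=2\gamma/M-2\sqrt{\gamma(1-\gamma)/n}$. There is a number $I=\Psi_n(\gamma_n)+O(n^{-5/6})$ with
\[
\bigl(\hat t(M)-2/M\bigr)\hat\sigma(M)\le I\le\hat t(M)\hat\sigma(M)\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:terminal}, $g_n'(v_1)\le2n$, while $g_n'(M/n)\sim n^{4/3}$ by \eqref{eq:gder}. So $L>M$. The parameter functions are
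\[
\gamma^{(1)}=\gamma_n\,\frac{m_n}m\,\frac{n\hat t}{k-1}\;,\qquad\gamma^{(2)}=\gamma^{(1)}\,\frac{\hat\sigma}{S_k}\;.
\]
For $0\le y\le M$ we have $(1-y/n)^{n-2}=\e^{-y}\bigl(1+O((1+y^2)/n)\bigr)$. Since $\int_0^1s^2(1+x^2s^2)\e^{-xs}\,ds=O(m(x))$, this gives $m_n/m=1+O(1/n)$ on $[0,M]$. The claim now follows from \eqref{eq:piece}.

(ii) Let
\[
I=\gamma_n\int_M^Lx\,m_n(x)\,dx=\int_M^L\frac{k-1}n\,(-\hat\sigma'(x))\,dx\;,
\]
where $k$ is the index of the piece containing $x$. The upper bound follows from $(k-1)/n\le\hat t(M)$. For the lower bound we use $(k-1)/n\ge\hat t-1/n$ and integrate by parts:
\[
I\ge\Bigl(\hat t(M)-\frac1n\Bigr)\hat\sigma(M)-\int_M^L\hat\sigma\cdot(-\hat t')\,dx\;.
\]
By \eqref{eq:piece}, the last integrand is at most $-\hat\sigma'/M$. So the integral is at most $\hat\sigma(M)/M$.

It remains to evaluate $I$. By \eqref{eq:gder} and \eqref{eq:E}, for $1\le x\le n$,
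\[
\int_0^xy\,m_n(y)\,dy=\frac{E_n(x/n)}x=\frac{n+1}n-\frac2x+O(\e^{-x})\;.
\]
Hence $I=2\gamma_n/M-2\gamma_n/L+O(\e^{-M})$. Summation by parts and the same formula give
\[
\sum_{k=1}^nS_k=n-\sum_{k=2}^n(k-1)(S_k-S_{k-1})=n-\gamma_nn\int_0^Ly\,m_n(y)\,dy=n\bigl(1-\gamma_n+O(1/M)\bigr)\;.
\]
On the other hand, $g_n'(v_1)=(n/L)^2(1+O(M\e^{-M}))$ by \eqref{eq:gder}. So \eqref{eq:terminal} yields
\begin{equation}\label{eq:L}
L=\sqrt{\frac{\gamma_nn}{1-\gamma_n}}\,\bigl(1+O(1/M)\bigr)\;,
\end{equation}
and therefore $I=\Psi_n(\gamma_n)+O(n^{-5/6})$.
\end{proof}

We obtain the theorem by comparing the two expressions for the product $\sigma t$ at $M$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\varepsilon_\pm=\kappa/\sqrt n\pm\rho\,n^{-2/3}$ for a large constant $\rho$. Below, $n$ is sufficiently large in terms of $\rho$, and the implied constants do not depend on $\rho$. By Lemma~\ref{lem:sensitivity} and the definition of $\kappa$, the solutions $(\sigma_\pm,t_\pm)$ for $\gamma^*+\varepsilon_\pm$ exist on $[0,M]$ and satisfy
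\begin{equation}\label{eq:pm}
\sigma_\pm(M)t_\pm(M)=\Psi_n(\gamma^*)\mp C\rho\,n^{-2/3}+O(n^{-2/3})\;.
\end{equation}
On any fixed compact subinterval of $(0,1)$, the function $\Psi_n$ is increasing for large $n$ and has derivative $O(1/M)$.

Suppose that $\gamma_n>\gamma^*+\varepsilon_++Bn^{-2/3}$. Lemma~\ref{lem:embed}(i) and comparison give $(\hat\sigma,\hat t)\le(\sigma_+,t_+)$ on $[0,M]$. By Lemma~\ref{lem:embed}(ii),
\[
\sigma_+(M)t_+(M)\ge I\ge\Psi_n(\gamma^*)-O(n^{-5/6})\;.
\]
This contradicts \eqref{eq:pm} for large $\rho$.

Suppose that $\gamma_n<\gamma^*+\varepsilon_--Bn^{-2/3}$. As long as $\hat t\ge t_0/4$, comparison gives $(\hat\sigma,\hat t)\ge(\sigma_-,t_-)$. Since $t_-\ge t_0/2$, this remains true on all of $[0,M]$. By Lemma~\ref{lem:embed}(ii),
\[
\Bigl(1-\frac4{t_0M}\Bigr)\sigma_-(M)t_-(M)\le I\le\Psi_n(\gamma^*)+O(n^{-5/6})\;.
\]
As $\sigma_-(M)t_-(M)=O(1/M)$ and $M^{-2}=n^{-2/3}$, this again contradicts \eqref{eq:pm} for large $\rho$.

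Hence $|\gamma_n-\gamma^*-\kappa/\sqrt n|\le(\rho+B)n^{-2/3}$. The last statement of the theorem follows from Theorem~\ref{thm:mono}.
\end{proof}

\begin{remark}
Equation~\eqref{eq:L} explains why convergence is slower than in the classical problem. The worst-case distribution from Theorem~\ref{thm:exact} is positive with probability $v_1=\Theta(n^{-1/2})$. A gambler who waits for a high value can meanwhile select the positive values for single steps, and so she earns something in a fraction of order $n^{-1/2}$ of the steps.
\end{remark}

\section{One Procedure for All Input Lengths}\label{sec:binomial}
\textsc{Tangent} needs a new parameter for each $n$. We now give a rule that is derived from a single distribution. The functions $t_*$ and $\sigma_*$ decrease strictly from $1$ to $t_0$ and to $0$, respectively. So there is a continuous random variable $Z\in(t_0,1]$ with
\[
\Prob[Z\le t_*(x)]=\sigma_*(x)\qquad\text{for all }x\ge0\;.
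\]

\begin{algorithm}[ht]
\caption{\textsc{Binomial}}\label{alg:binomial}
\For{$k=n,\dots,1$}{
$q_k\leftarrow\Prob[\Bin(n,Z)=k]\,/\,\Prob[\Bin(n,Z)\le k]$\;
\eIf{the rank of the current value is at most $q_k$}{commit and stop\;}{select the value for one step\;}}
\end{algorithm}

Here $\Bin(n,Z)$ is the mixed binomial distribution, so the $q_k$ are deterministic. Algorithm~\ref{alg:binomial} is the quantile procedure with $S_k=\Prob[\Bin(n,Z)\le k]$.

\begin{theorem}\label{thm:binomial}
For every $n$ and every $F$, the expected reward of \textsc{Binomial} is at least $\gamma^*\,\E[\textsc{Opt}_n]$. No online algorithm guarantees a larger constant for all $n$.
\end{theorem}

\begin{proof}
The second statement is part of Theorem~\ref{thm:limit}. The case $n=1$ is trivial, so let $n\ge2$.

For $N>n$, let $K_N$ be the length of the last selection of \textsc{Tangent} on $N$ steps. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:embed}(i), the functions $(\hat\sigma,\hat t)$ for $N$ steps lie between two solutions of \eqref{eq:ode} with parameters $\gamma^*\pm O(N^{-1/2})$ on $[0,N^{1/3}]$. By Lemma~\ref{lem:sensitivity}, they converge pointwise to $(\sigma_*,t_*)$. Together with \eqref{eq:piece}, this shows that $K_N/N$ converges to $Z$ in distribution.

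\textsc{Tangent} is $\gamma^*$-feasible for $N$ steps, since $\gamma_N>\gamma^*$. We apply the deletion \eqref{eq:delete} to it $N-n$ times. By Theorem~\ref{thm:mono}, the resulting procedure $S^{(N)}$ is $\gamma^*$-feasible for $n$ steps. By the interpretation of \eqref{eq:delete}, $S^{(N)}_k$ is the probability that a uniformly random $n$-subset of the $N$ steps contains at most $k$ of the $K_N$ marked steps.

For fixed $n$, the total variation distance between sampling with and without replacement tends to zero as $N\to\infty$. Hence $S_k^{(N)}\to\Prob[\Bin(n,Z)\le k]$. The expression \eqref{eq:A} is continuous in $S$, so the limit is $\gamma^*$-feasible as well. Lemma~\ref{lem:levels} completes the proof.
\end{proof}

\section{Conclusion}
The i.i.d.\ prophet inequality over time becomes strictly harder with every additional step. Its optimal value over all input lengths is therefore the asymptotic constant $\gamma^*\approx0.609$, which the ratios $\gamma_n$ approach from above at rate $n^{-1/2}$. For continuous distributions, \textsc{Tangent} and \textsc{Binomial} use deterministic thresholds. So they can be implemented with posted prices in the way described in~\cite{APS}, with the same guarantees on social welfare.

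We have not tried to optimize the error term $O(n^{-2/3})$, and we do not know a closed form for $\gamma^*$. It would also be interesting to find the optimal ratio for non-identical distributions that arrive in random order.

\end{document}
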